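\documentclass[10pt,twoside]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\numberwithin{equation}{section}

\newcommand{\bbr}{\mathbb{R}}
\newcommand{\bbs}{\mathbb{S}}
\newcommand{\bbh}{\mathbb{H}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Assumption}[Theorem]{Assumption}

\begin{document}

\title[Enclosing balls and mixed volume preserving flows]{Enclosing balls and mixed volume preserving curvature flows in hyperbolic space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Makowski's theorem that mixed volume preserving curvature flows deform hypersurfaces which are strictly convex by horospheres into geodesic spheres at an exponential rate. The speed may be convex, or concave and inverse concave. One comparison principle for enclosing balls yields the curvature pinching, the upper curvature bound and the exponential improvement of the pinching.
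\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $n\geq 2$, $a>0$, and let $\bbh^{n+1}$ be the hyperbolic space of sectional curvature $-a^2$. We study the flow
\begin{equation}\label{flow}
\dot x=(f-F)\,\nu,\qquad x(0)=x_0,
\end{equation}
of a smooth immersion $x_0:\bbs^n\to\bbh^{n+1}$. Here $\nu$ is the outer normal of $M_t=x(\bbs^n,t)$, the speed $F$ depends on the principal curvatures $\kappa_1\le\dots\le\kappa_n$, and $f$ depends only on time.

\begin{Definition}
A hypersurface is \emph{strictly convex by horospheres}, or \emph{strictly h-convex}, if $\kappa_1>a$ everywhere.
\end{Definition}

Write $H_j$ for the elementary symmetric polynomials of the $\kappa_i$, with $H_0=1$ and $H_{-1}=0$. Fix $k\in\{0,\dots,n\}$. The global term is
\begin{equation}\label{global}
f=\frac{\int_{M_t}w_kF\,d\mu}{\int_{M_t}w_k\,d\mu},\qquad
w_k=\begin{cases}1,&k=0,\\ kH_k+a^2(n-k+2)H_{k-2},&k\ge1.\end{cases}
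\end{equation}
The corresponding mixed volume of a hypersurface $M$ bounding a body $\Omega$ is
\[
V_{n+1-k}(M)=\begin{cases}|\Omega|,&k=0,\\ \binom{n}{k-1}^{-1}\int_MH_{k-1}\,d\mu,&k\ge1.\end{cases}
\]

\begin{Assumption}\label{ass}
We have $F(\kappa)=\tilde F(\kappa_1-\alpha,\dots,\kappa_n-\alpha)$ with $0\le\alpha\le a$. The function $\tilde F$ is smooth, symmetric and positive on the positive cone $\Gamma_+\subset\bbr^n$. It is homogeneous of degree $1$, has positive partial derivatives, and satisfies $\tilde F(1,\dots,1)=1$. Moreover, one of the following holds:
\begin{enumerate}[(i)]
\item $\tilde F$ is convex;
\item $\tilde F$ is concave and inverse concave, the latter meaning that the function $r\mapsto\tilde F(r_1^{-1},\dots,r_n^{-1})$ is convex.
\end{enumerate}
\end{Assumption}

In \cite{Mak} the range of $\alpha$ is written as $[0,1]$, which is our range in the normalization $a=1$. For $\alpha>a$ the speed would be undefined on large geodesic spheres, although these are strictly h-convex. We shall prove the main theorem of \cite{Mak}:

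\begin{Theorem}\label{main}
Let $x_0$ be strictly h-convex, let $F$ satisfy Assumption \ref{ass}, and let $k\in\{0,\dots,n\}$. Then \eqref{flow}, \eqref{global} has a unique smooth solution, and it exists for all $t\in[0,\infty)$. Every $M_t$ is strictly h-convex, and $V_{n+1-k}(M_t)$ is constant. As $t\to\infty$, the flow converges exponentially in every $C^m$ norm to a geodesic sphere with the same mixed volume $V_{n+1-k}$ as $M_0$.
\end{Theorem}

Let us place the proof among the earlier ones. In Euclidean space such theorems go back to Huisken \cite{Hui} and, for general speeds, to McCoy \cite{McC}. Cabezas-Rivas and Miquel \cite{CM} treated the volume preserving mean curvature flow in hyperbolic space. Makowski \cite{Mak} obtains pinching from the tensor maximum principle and an algebraic inequality of Andrews \cite[Theorems 3.2 and 4.1]{And07}. He controls the radii by the Borisenko--Miquel estimate \cite{BM} and integral geometry, shows that an inner ball persists for a definite time, and then bounds the speed by Tso's method \cite{Tso}. Related flows were later studied by Wang and Xia \cite{WX}, Andrews and Wei \cite{AW}, and Andrews, Chen and Wei \cite{ACW}. The proofs in \cite{AW,ACW} also combine the tensor maximum principle with Tso's method, and convergence in \cite{AW} comes from Alexandrov reflection and linearization.

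We use none of these tools. Let $a=1$, and put $\psi=F+\alpha$ in case (i) and $\psi=H_1/n$ in case (ii). We show that at every point of $M_t$ the tangent ball with boundary curvature
\[
1+\theta(\psi-1)
\]
contains $M_t$, where $\theta>0$ is a small constant. Comparing curvatures at the point of tangency gives pinching. Comparing mixed volumes shows that the ball cannot be small, which bounds the curvature from above. Once the Harnack inequality has given a lower bound, the same statement holds with $\theta\to1$ exponentially, and convergence follows.

Tracking tangent balls by a two-point function is the non-collapsing method of Andrews \cite{And12}, extended in \cite{ALM,AHLW}. The closest work is that of Andrews and Langford \cite{AL}. For inverse concave speeds without a global term they proved that the exterior ball curvature is a viscosity supersolution of a scalar equation, and they used non-collapsing to reprove that convex Euclidean hypersurfaces contract to round points. Our Proposition \ref{key} is the analogue of their supersolution property for \eqref{flow}. We take from their proof the reflection between the two contact points and the use of inverse concavity. Their proof needs a second, tensorial argument when the two points coincide; see also \cite{SZ} for a recent treatment of the diagonal. We avoid this case by placing the second point on an inner parallel hypersurface. The other new ingredient is that a single concave quadratic polynomial governs both the balls and $\psi$, for both classes of speeds and all $\alpha$. The use of the Harnack inequality, of a time-dependent pinching constant and of interpolation follows \cite{Mak}, where the first and last are credited to \cite{And94} and \cite{Sch}. Beyond standard identities, we quote only Hadamard's theorem, short time existence and classical regularity theory.

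Section \ref{s2} fixes notation and records two facts about curvature functions. Section \ref{s3} treats enclosing balls and lists the evolution equations. Section \ref{s4} contains the comparison principle, from which Section \ref{s5} derives the curvature estimates. Long time existence is proved in Section \ref{s6} and convergence in Section \ref{s7}.

\section{Notation and curvature functions}\label{s2}

Multiplying the metric and the time variable by $a^2$ replaces $\kappa_i$ and $\alpha$ by $\kappa_i/a$ and $\alpha/a$. We therefore assume
\[
a=1,\qquad 0\le\alpha\le1.
\]
We realize $\bbh^{n+1}$ as the upper sheet of $\{\ip xx=-1\}$ in Minkowski space, so that $-\ip xy=\cosh\operatorname{dist}(x,y)$. Both $x$ and $\nu$ are regarded as vectors in Minkowski space. A semicolon denotes covariant differentiation for the induced metric $g_{ij}$. The second fundamental form $A=(h_{ij})$, with trace $H=H_1$, satisfies
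\begin{equation}\label{gauss}
x_{;ij}=g_{ij}x-h_{ij}\nu,\qquad \nu_{;i}=h_i^jx_{;j},\qquad h_{ij;l}=h_{il;j},
\end{equation}
and Simons' identity
\begin{equation}\label{simons}
\Delta h_{ij}=H_{;ij}+H(h_i^lh_{lj}+g_{ij})-(|A|^2+n)h_{ij}.
\end{equation}

We also view $F$ and $\tilde F$ as functions of symmetric matrices. They remain smooth, and convexity or concavity is inherited \cite[Section 2.1]{Ger}. The derivatives of $F$ in $h_{ij}$ are written $F^{ij}$ and $F^{ij,rs}$. In a principal frame $F^{ij}$ is diagonal with entries $F_i=\partial F/\partial\kappa_i>0$. Homogeneity and monotonicity give
\begin{equation}\label{euler}
\sum_iF_i(\kappa_i-\alpha)=F,\qquad \kappa_1\le F+\alpha\le\kappa_n .
\end{equation}

\begin{Lemma}\label{alg}
Let $\lambda_i=\kappa_i-\alpha>0$, and evaluate $F$ and $F_i$ at $\kappa$.
\begin{enumerate}[(i)]
\item If $\tilde F$ is convex, then $\sum_iF_i\le1$ and $F+\alpha\ge H/n$.
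\item In both cases of Assumption \ref{ass}, every positive definite matrix $B$ satisfies
\[
\tilde F(B)\ge 2F-\sum_iF_i\lambda_i^2(B^{-1})_{ii}.
\]
\end{enumerate}
\end{Lemma}

\begin{proof}
(i) By convexity and homogeneity, $\tilde F(z)\ge D\tilde F(z')\cdot z$ for $z,z'\in\Gamma_+$. Take one of $z,z'$ equal to $\lambda$ and the other equal to $(1,\dots,1)$.

(ii) The function $\Phi(r)=\tilde F(r_1^{-1},\dots,r_n^{-1})$ is convex in both cases; in the first, it is an increasing convex function of convex functions. The diagonal $r$ of $B^{-1}$ is a doubly stochastic image of its eigenvalues, hence a convex combination of their permutations. Thus $\tilde F(B)\ge\Phi(r)$. The tangent plane of $\Phi$ at $(\lambda_i^{-1})$ gives $\Phi(r)\ge F-\sum_iF_i\lambda_i^2(r_i-\lambda_i^{-1})$. Now use \eqref{euler}.
\end{proof}

\section{Enclosing balls, evolution equations}\label{s3}

By Hadamard's theorem \cite[Theorem 10.3.1]{Ger}, a closed connected immersed hypersurface $M\subset\bbh^{n+1}$ with positive principal curvatures is embedded and bounds a convex body $\Omega$. Let $x\in M$ and $c=\coth R>1$. The closed ball of radius $R$ with outer normal $\nu$ at $x$ has center $\cosh R\,x-\sinh R\,\nu$, so it is the set
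\begin{equation}\label{ball}
\mathcal B(x,c)=\{y\in\bbh^{n+1}:\ip{\nu-cx}{y}\le c\}.
\end{equation}
Its boundary has principal curvatures $c$. For $c=1$ the same formula defines a horoball.

\begin{Definition}
A function $\varphi:M\to(1,\infty)$ is \emph{enclosing} if $\Omega\subset\mathcal B(x,\varphi(x))$ for every $x\in M$.
\end{Definition}

An enclosing function satisfies $\varphi\le\kappa_1$, by comparison of curvatures at $x$. The next lemma is an elementary substitute for Blaschke's rolling theorem and for the radius estimate of \cite{BM}.

\begin{Lemma}\label{static}
Let $M$ be strictly h-convex, and let $D$ be the diameter of $\Omega$.
\begin{enumerate}[(i)]
\item If $1\le c<\min\{\min_M\kappa_1,\coth(D/2)\}$, then $\Omega\subset\mathcal B(x,c)$ for all $x\in M$.
\item $\Omega$ contains a ball of radius $\log\cosh(D/2)$.
\end{enumerate}
\end{Lemma}

\begin{proof}
(i) Fix $y\in\Omega$ and maximize $\ip{\nu-cx}{y}-c$ over $x\in M$. At the maximum, $(\kappa_i-c)\ip{e_i}{y}=0$ in a principal frame $(e_i)$. Hence $y=\cosh s\,x-\sinh s\,\nu$, where $0\le s\le D$ by convexity. The maximum equals $\sinh s\,(c\tanh(s/2)-1)\le0$.

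(ii) Let $y_1,y_2\in\Omega$ have distance $D$. Their midpoint $p=(y_1+y_2)/(2\cosh(D/2))$ lies in $\Omega$. If $x\in M$ is nearest to $p$, at distance $\rho$, then $p=\cosh\rho\,x-\sinh\rho\,\nu$. Part (i) with $c=1$ gives $e^{-\rho}=\ip{\nu-x}{p}\le1/\cosh(D/2)$.
\end{proof}

For smooth strictly h-convex initial data, \eqref{flow} has a unique smooth solution for a short time; see \cite{McC,MakLor}. (For radial graphs the linearized operator is elliptic up to a rank one term which is bounded on $C^2$, so \cite[Theorem 8.4.1]{Lun} applies; compare \cite{Har}.) Let $[0,T^*)$ be the maximal interval on which the solution is smooth and strictly h-convex, and let $\Omega_t$ be the body bounded by $M_t$. As $f$ is a mean value of $F$ with positive weight,
\begin{equation}\label{fmean}
1-\alpha<\min_{M_t}F\le f\le\max_{M_t}F.
\end{equation}

Set $L=\partial_t-F^{ij}\nabla_i\nabla_j$. At each point of the flow define the quadratic polynomial
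\begin{equation}\label{N}
N(s)=\sum_iF_i(\kappa_i-s)(s\kappa_i-1)+(F-f)(s^2-1).
\end{equation}
By \eqref{euler} its leading coefficient is $-f-\alpha\sum_iF_i<0$. Thus
\begin{equation}\label{Nconc}
N\text{ is concave},\qquad N(1)=\sum_iF_i(\kappa_i-1)^2 .
\end{equation}

\begin{Lemma}[Evolution equations]
Along the flow,
\begin{align}
Lx&=\Big(f-F+\sum_iF_i\kappa_i\Big)\nu-\Big(\sum_iF_i\Big)x,\label{Lx}\\
L\nu&=\Big(f-F-\sum_iF_i\kappa_i\Big)x+\Big(\sum_iF_i\kappa_i^2\Big)\nu,\label{Lnu}\\
LF&=(F-f)\sum_iF_i(\kappa_i^2-1),\label{LF}\\
LH&=\sum_jN(\kappa_j)+g^{pq}F^{ij,rs}h_{ij;p}h_{rs;q}.\label{LH}
\end{align}
\end{Lemma}

\begin{proof}
Any normal variation $\dot x=\sigma\nu$ satisfies
\begin{equation}\label{var}
\dot g_{ij}=2\sigma h_{ij},\qquad \dot\nu=\sigma x-\nabla\sigma,\qquad
\dot h_i^j=-\nabla_i\nabla^j\sigma-\sigma(h_i^lh_l^j-\delta_i^j).
\end{equation}
Take $\sigma=f-F$. Then \eqref{gauss} gives \eqref{Lx} and \eqref{Lnu}, and contraction with $F^{ij}$ gives \eqref{LF}. Finally, $\dot H=\Delta F+(F-f)(|A|^2-n)$. Expanding $\Delta F$ and using \eqref{simons}, we obtain \eqref{LH}.
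\end{proof}

\section{Preserved quantities}\label{s4}

We abbreviate $V=V_{n+1-k}$. The deformation argument in the next lemma is in the spirit of \cite{ACW}.

\begin{Lemma}\label{vol}
$V(M_t)$ is constant. Let $r_0$ be the radius of the geodesic sphere with this mixed volume. Then balls containing $\Omega_t$ have radius at least $r_0$, and balls contained in $\Omega_t$ have radius at most $r_0$.
\end{Lemma}

\begin{proof}
For a normal variation with speed $\sigma$ we have
\begin{equation}\label{firstvar}
\dot V=c_k\int_M\sigma w_k\,d\mu
\end{equation}
with a constant $c_k>0$. This is clear for $k=0$. For $k\ge1$, \eqref{var} gives $\partial_t\,d\mu=\sigma H\,d\mu$ and
\[
\dot H_{k-1}=-H_{k-1}^{ij}\sigma_{;ij}-\sigma(HH_{k-1}-w_k).
\]
The tensor $H_{k-1}^{ij}$ is divergence free \cite{Rei}, so \eqref{firstvar} follows. By \eqref{global}, $V(M_t)$ is constant.

Now let $K_0\subset K_1$ be bodies with smooth, positively curved boundaries. In the Klein model they are Euclidean bodies of the same kind, and the Minkowski combinations $(1-s)K_0+sK_1$ form a smooth increasing family of such bodies. Hence $V(\partial K_0)\le V(\partial K_1)$ by \eqref{firstvar}. It remains to note that the mixed volume of a geodesic sphere increases strictly from $0$ to $\infty$ with its radius.
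\end{proof}

\begin{Corollary}\label{radii}
There are $\rho_0,D_0>0$ such that each $\Omega_t$ contains a ball of radius $\rho_0$ and has diameter at most $D_0$.
\end{Corollary}

\begin{proof}
The diameter $D$ of $\Omega_t$ satisfies $D\ge r_0$ and $\log\cosh(D/2)\le r_0$, by Lemma \ref{vol} and Lemma \ref{static}(ii). The latter also allows $\rho_0=\log\cosh(r_0/2)$.
\end{proof}

We come to the comparison principle.

\begin{Proposition}\label{key}
Let $T<T^*$, and let $\varphi:\bbs^n\times[0,T]\to(1,\infty)$ be smooth with
\[
L\varphi\le N(\varphi).
\]
If $\varphi$ is enclosing at $t=0$, then it is enclosing for all $t\in[0,T]$.
\end{Proposition}

\begin{proof}
For $\epsilon,\Lambda>0$ put $\delta(t)=\epsilon e^{\Lambda t}$. In this proof, $C$ may depend on $\varphi$ and on the solution on $[0,T]$, but not on $\epsilon$ or $\Lambda$. We fix $\Lambda$ at the end, and take $\epsilon$ so small that $\delta$ is uniformly small. Then
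\[
y=\cosh\delta\,x-\sinh\delta\,\nu
\]
parametrizes a strictly h-convex hypersurface $M_t'$ in the interior of $\Omega_t$, with outer normal $\nu'=\cosh\delta\,\nu-\sinh\delta\,x$. We mark its geometric quantities by a prime. Since $|F'-F|\le C\delta$ at corresponding points,
\begin{equation}\label{ydot}
\ip{\dot y}{\nu'}=f-F-\dot\delta\le f-F'+(C-\Lambda)\delta .
\end{equation}

From now on $x,\nu,\varphi,F$ are evaluated at $(\xi,t)$, and $y,\nu',F'$ at $(\eta,t)$, where $\xi,\eta\in\bbs^n$ are independent. Put
\[
P=\nu-\varphi x,\qquad d=-\ip xy-1>0,\qquad
Z=\ip P{y-x}=\ip\nu y+\varphi d .
\]
It suffices to show that $Z<0$ on $\bbs^n\times\bbs^n\times[0,T]$, for then we can let $\epsilon\to0$ and use \eqref{ball}. At $t=0$ we have $Z<0$, because $y$ is an interior point of $\Omega_0$. Suppose that $Z$ vanishes for the first time at $(\xi,\eta,t)$. There $\dot Z\ge0$, the spatial gradient of $Z$ vanishes, and its spatial Hessian is nonpositive. Choose an orthonormal principal frame $(e_i)$ of $M_t$ at $x$, and set
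\[
m=\varphi-\alpha>0,\qquad \lambda_i=\kappa_i-\alpha,\qquad q_i=\kappa_i-\varphi,\qquad b_i=\max\{-q_i,0\}.
\]
There is no summation over $i$ unless it is indicated.

\emph{Step 1: the contact points.} The Lorentz reflection
\[
\mathcal Rv=v-d^{-1}\ip v{x-y}(x-y)
\]
maps $x$ to $y$. It fixes $P$, since $Z=0$. Thus $\mathcal R\nu=P+\varphi y$. This unit vector is normal to $M_t'$ at $y$, because $Z$ is critical in $\eta$, so it equals $\pm\nu'$. By \eqref{gauss} the Hessian of $Z$ in $\eta$ is $\varphi g'\mp h'$. As it is nonpositive, the upper sign holds. Therefore $\nu'=P+\varphi y$, and
\[
e_i'=\mathcal Re_i=e_i+d^{-1}\ip{e_i}y(x-y)
\]
is an orthonormal frame of $M_t'$ at $y$. Next, $P_{;i}=q_ie_i-\varphi_{;i}x$, and the vanishing of $Z_{;i}$, the derivative in $\xi$, reads
\begin{equation}\label{crit}
\varphi_{;i}=-d^{-1}q_i\ip{e_i}y .
\end{equation}
Hence $P_{;i}-q_ie_i'$ is a multiple of $y$, and the mixed second derivatives of $Z$ are $\ip{P_{;i}}{e_j'}=q_i\delta_{ij}$. Expanding $\ip yy=-1$ in the basis $x,\nu,e_1,\dots,e_n$ gives $\sum_i\ip{e_i}y^2=2d-(\varphi^2-1)d^2\le2d$. So \eqref{crit} also yields
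\begin{equation}\label{grad}
2\varphi_{;i}\ip{e_i}y\le4b_i .
\end{equation}

\emph{Step 2: $b_i^2\le C\delta$.} Let $\gamma$ be the geodesic of $M_t$ with $\gamma(0)=x$ and $\gamma'(0)=e_i$. Keeping $P$ and $x$ fixed, put $\zeta(r)=\ip P{\gamma(r)-x}$. Since $Z\le0$ and $\gamma(r)$ lies within distance $\delta$ of $M_t'$, we have $\zeta\le C\delta$. Also $\zeta(0)=0$, and $\zeta''(0)=-q_i$ by \eqref{gauss}. By Taylor's formula,
\[
-q_ir^2\le\zeta(r)+\zeta(-r)+Cr^4\le C(\delta+r^4).
\]
The choice $r=\delta^{1/4}$ proves the claim.

\emph{Step 3: second derivatives.} Let $B$ be the positive definite matrix of $h'-\alpha g'$ in the frame $(e_j')$, so that $F'=\tilde F(B)$. Evaluating the Hessian of $Z$ on $(e_i,v)$, where $v=\sum_jv_je_j'$, gives
\[
Z_{;ii}\le\ip{Bv}v-m|v|^2-2q_iv_i .
\]
Choose $v=\pm\lambda_iB^{-1}e_i'$, with the sign of $q_i$, and put $s_i=\lambda_i(B^{-1})_{ii}$. Then $v_i=\pm s_i$ and $\ip{Bv}v=\lambda_is_i$. Using $|q_i|=\lambda_i-m+2b_i$ and Step 2, we find
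\begin{equation}\label{hess}
\begin{split}
Z_{;ii}&\le\lambda_is_i-ms_i^2-2|q_i|s_i\\
&=m-\lambda_is_i-4b_i+4b_i(1-s_i)-m(1-s_i)^2\\
&\le m-\lambda_is_i-4b_i+4b_i^2/m\\
&\le m-\lambda_is_i-4b_i+C\delta .
\end{split}
\end{equation}

\emph{Step 4: the time derivative.} By the product rule,
\[
\dot Z=\ip P{\dot y}+d\,L\varphi+\ip{L\nu-\varphi Lx}y+\sum_iF_i\big(2\varphi_{;i}\ip{e_i}y+Z_{;ii}\big).
\]
The first term equals $\ip{\nu'}{\dot y}$. From \eqref{Lx} and \eqref{Lnu},
\[
L\nu-\varphi Lx=\Big(f-F-\sum_iF_iq_i\Big)x+\Big(\varphi(F-f)+\sum_iF_i\kappa_iq_i\Big)\nu .
\]
Since $\ip xy=-1-d$ and $\ip\nu y=-\varphi d$, this implies
\[
\ip{L\nu-\varphi Lx}y=F-f+\sum_iF_iq_i-d\,N(\varphi).
\]
We insert \eqref{ydot}, \eqref{grad} and \eqref{hess}. The terms $f$ and $4b_i$ cancel, and $\sum_iF_i(q_i+m)=F$ by \eqref{euler}. Hence
\[
0\le\dot Z\le d\big(L\varphi-N(\varphi)\big)+\Big(2F-\sum_iF_i\lambda_i^2(B^{-1})_{ii}-\tilde F(B)\Big)+(C-\Lambda)\delta .
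\]
The first term is nonpositive by hypothesis, and the second by Lemma \ref{alg}(ii). For $\Lambda>C$ this is a contradiction.
\end{proof}

\section{Estimates of the principal curvatures}\label{s5}

Define
\[
\psi=\begin{cases}F+\alpha&\text{in case (i) of Assumption \ref{ass}},\\ H/n&\text{in case (ii)}.\end{cases}
\]
By Lemma \ref{alg}(i) and \eqref{euler}, $1<H/n\le\psi\le\kappa_n$.

\begin{Lemma}\label{sub}
$L\psi\le N(\psi)$.
\end{Lemma}

\begin{proof}
If $\tilde F$ is concave, \eqref{LH} and \eqref{Nconc} give $L\psi\le\frac1n\sum_jN(\kappa_j)\le N(\psi)$.

Let $\tilde F$ be convex. Put $E=\sum_iF_i(\kappa_i-\psi)^2\ge0$ and $\tau=1-\sum_iF_i\ge0$. By \eqref{euler}, $\sum_iF_i(\kappa_i-\psi)=\tau F$. Expanding \eqref{N} and \eqref{LF} in powers of $\kappa_i-\psi$, we obtain
\[
N(\psi)-L\psi=\psi E+\tau F(\psi^2-1)+(f-F)\big(E+\tau(F^2+1-\alpha^2)\big).
\]
The factor of $f-F$ is nonnegative, and $f-F\ge1-\psi$ by \eqref{fmean}. Substituting this bound leaves
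\[
N(\psi)-L\psi\ge E+\tau(1+\alpha)(\psi-1)^2\ge0.\qedhere
\]
\end{proof}

By Lemma \ref{static}(i) we can fix $\theta_0\in(0,1)$ such that $1+\theta_0(\psi-1)$ is enclosing at $t=0$.

\begin{Proposition}\label{barrier}
Let $\beta\ge0$ be a constant with $\beta(\psi-1)\le\sum_iF_i(\kappa_i-1)^2$ throughout $[0,T^*)$. Then
\[
\varphi=1+\theta(\psi-1),\qquad \theta(t)=1-(1-\theta_0)e^{-\beta t},
\]
is enclosing for all $t\in[0,T^*)$.
\end{Proposition}

\begin{proof}
Lemma \ref{sub} and \eqref{Nconc} give
\[
L\varphi=(1-\theta)\beta(\psi-1)+\theta L\psi\le(1-\theta)N(1)+\theta N(\psi)\le N(\varphi).
\]
Apply Proposition \ref{key}.
\end{proof}

From here on, $c$ and $C$ denote positive constants which do not depend on time.

\begin{Corollary}\label{upper}
On $[0,T^*)$ we have
\begin{equation}\label{pinch}
\kappa_n-1\le\frac n{\theta_0}\min\{\kappa_1-1,\ \coth r_0-1\}.
\end{equation}
In particular, $|A|$, $F$ and $f$ are bounded, and $c\le F_i\le C$.
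\end{Corollary}

\begin{proof}
Take $\beta=0$ in Proposition \ref{barrier}. Then $\kappa_n-1\le H-n\le n(\varphi-1)/\theta_0$. As $\varphi$ is enclosing, $\varphi\le\kappa_1$, and $\varphi\le\coth r_0$ by Lemma \ref{vol}. This is \eqref{pinch}. Since $\alpha\le1$, it implies $\kappa_n-\alpha\le n(\kappa_1-\alpha)/\theta_0$. The derivatives of $\tilde F$ are positive and homogeneous of degree $0$, so the bounds on $F_i$ follow.
\end{proof}

\section{Long time existence of the flow}\label{s6}

What remains is regularity theory. We begin by fixing coordinates. The speed is bounded, so Corollary \ref{radii} provides $t_1\in(0,T^*)$ with the following property: for every $t_0\in[t_1,T^*)$ there is a point $p$ with $B_{\rho_0/2}(p)\subset\Omega_t$ for all $t\in[t_0-t_1,t_0]$. For these times, $M_t$ is a graph $u$ in polar coordinates about $p$, with $\rho_0/2\le u\le D_0$. If $\sigma_{ij}$ and $D$ denote the round metric and its connection, then
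\begin{equation}\label{graph}
\partial_tu=v(f-F),\qquad
vh_{ij}=-D_iD_ju+2\coth u\,D_iuD_ju+\sinh u\cosh u\,\sigma_{ij},
\end{equation}
where $v^2=1+|Du|^2/\sinh^2u$. By convexity, no tangent hyperplane meets the interior of $B_{\rho_0/2}(p)$, that is, $\sinh u\ge v\sinh(\rho_0/2)$. Thus $Du$ is bounded, and so are $D^2u$ and $\partial_tu$ by Corollary \ref{upper}. In these coordinates $L$ is uniformly parabolic with bounded coefficients, independently of $t_0$. The compact interval $[0,t_1]$ needs no estimates.

We quote two classical results.

\begin{enumerate}[(A)]
\item \emph{Krylov--Safonov} \cite{KS}, \cite[Chapter VII]{Lie}. Let $w>0$ be a smooth solution of $\partial_tw=a^{ij}D_iD_jw+b^iD_iw+b^0w$ on $\bbs^n\times[t_0-t_1,t_0]$, with $K^{-1}\sigma^{ij}\le a^{ij}\le K\sigma^{ij}$ and $|b|,|b^0|\le K$. Then
\[
\max w(\cdot,t_0-t_1/2)\le C\min w(\cdot,t_0),
\]
and a H\"older norm of $w$ on $\bbs^n\times[t_0-t_1/2,t_0]$ is at most $C\sup w$. The exponent and $C$ depend only on $n$, $K$ and $t_1$. (This follows from the local statement by a finite covering.)
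\item \emph{Evans--Krylov--Caffarelli} \cite[Theorems 6.6 and 8.1]{CC}. Let $G(X,z)$ be uniformly elliptic, and convex or concave, in the symmetric matrix $X$. Suppose $|G(0,z)|\le K$ and $|G(X,z)-G(X,z')|\le K|z-z'|^\gamma(1+|X|)$. Then smooth solutions of $G(D^2u,z)=0$ with $|u|\le K$ in a ball are bounded in $C^{2,\gamma'}$ on the ball of half the radius. The bound and $\gamma'>0$ depend only on $n$, $K$, $\gamma$, the radius and the ellipticity constants.
\end{enumerate}

\begin{Lemma}\label{lower}
On $[0,T^*)$ we have $\kappa_1\ge1+c$.
\end{Lemma}

\begin{proof}
Let $w=F+\alpha-1$, so that $\kappa_1-1\le w\le\kappa_n-1$. By \eqref{LF} and Corollary \ref{upper},
\[
|Lw|\le C(\kappa_n-1)\le Cw .
\]
At a maximum of $u(\cdot,t)$ we have $\kappa_1\ge\coth D_0$, hence $\max_{M_t}w\ge\coth D_0-1$. Now (A) gives $w\ge c$ at time $t_0$, and \eqref{pinch} gives the claim.
\end{proof}

\begin{Proposition}\label{reg}
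Each $|\nabla^mA|$ is uniformly bounded on $[0,T^*)$, and $T^*=\infty$.
\end{Proposition}

\begin{proof}
We follow the usual procedure for flows with a global term \cite{McC,CS}. The Weingarten matrices lie in a compact subset of the domain of $F$. Let $\hat F$ be the supremum (in the convex case) or infimum (in the concave case) of the tangent planes of $F$ at the points of this set. It agrees with $F$ there and is uniformly elliptic on all symmetric matrices.

By (A), $F$ is uniformly H\"older continuous as a function of $(z,t)\in\bbs^n\times[t_0-t_1/2,t_0]$. For fixed $t$, in a chart, \eqref{graph} shows that
\[
\hat F\big(-Q(z)\,D^2u\,Q(z)+Q_0(z)\big)=F(z,t).
\]
Here $Q=(vg)^{-1/2}$ is uniformly positive definite, and $Q,Q_0$ depend only on $(z,u,Du)$, so they are uniformly Lipschitz. Thus (B) bounds $u(\cdot,t)$ in $C^{2,\gamma'}$. Since $u$ is Lipschitz in time, interpolation shows that $D^2u$ is H\"older continuous in time as well. Hence so are $f$ and the coefficients of the linearization of \eqref{graph}. Differentiating \eqref{graph} in space does not affect $f$, and the interior Schauder estimates \cite[Chapter IV]{Lie} bound all spatial derivatives of $u$ at time $t_0$. This bounds $|\nabla^mA|$.

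Let us note a consequence. Suppose that $\sup_{M_t}|\nabla^m(f-F)|$ is integrable over $[0,T^*)$ for every $m\ge0$. Then $x$ stays in a compact set, and by \eqref{var} the metrics $g(t)$ converge smoothly to a Riemannian metric. By \eqref{gauss} all derivatives of $\nu$ are bounded, so
\begin{equation}\label{xdot}
\|\dot x(t)\|_{C^m(\bbs^n)}\le C_m\sum_{j\le m}\sup_{M_t}|\nabla^j(f-F)| .
\end{equation}
Therefore $x(t)$ converges smoothly to an immersion as $t\to T^*$. The limit is strictly h-convex by Lemma \ref{lower}.

If $T^*$ were finite, the integrability would be automatic, and short time existence would extend the solution beyond $T^*$. Hence $T^*=\infty$.
\end{proof}

\section{Convergence to a geodesic sphere}\label{s7}

\begin{proof}[Proof of Theorem \ref{main}]
Only the convergence is still to be shown. By Corollary \ref{upper} and Lemma \ref{lower}, Proposition \ref{barrier} applies with some $\beta>0$. Thus
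\[
0\le H/n-\kappa_1\le\psi-\varphi=(1-\theta)(\psi-1)\le Ce^{-\beta t},
\]
and the trace-free part $A^\circ$ of $A$ satisfies $|A^\circ|\le Ce^{-\beta t}$.

Every tensor field $S$ on $M_t$ obeys $\sup|\nabla S|^2\le C\sup|S|\,\sup|\nabla^2S|$, where $C$ depends only on $n$ and the order of $S$. This is the one-dimensional interpolation inequality, applied in parallel frames along geodesics. By Proposition \ref{reg} and induction, every $\nabla^mA^\circ$ decays exponentially. The Codazzi equations give $\operatorname{div}A^\circ=\frac{n-1}n\nabla H$. As $n\ge2$, it follows that $\nabla^mA$ and $\nabla^mF$ decay exponentially for all $m\ge1$.

The graph representation bounds the intrinsic diameter of $M_t$. Hence \eqref{fmean} gives $|f-F|\le C\sup_{M_t}|\nabla F|$, which also decays exponentially. By \eqref{xdot}, $x(t)$ converges exponentially in every $C^m$ norm to a strictly h-convex embedding. The limit is closed and totally umbilic, so it is a geodesic sphere. Its radius is $r_0$ by Lemma \ref{vol}.
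\end{proof}

\end{document}
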